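\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\fP}{\mathbb{P}}\newcommand{\fC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ende}{\hfill$\Box$\par\medskip}

\title{The invariant quintic and the Coble variety: a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}{\bf Introduction}\end{center}

Let $\sigma_i$ denote the elementary symmetric functions, and let $\fP^4$ be the hyperplane $\sigma_1(x_1,\ldots,x_6)=0$, with its action of the symmetric group $\Sigma_6$. Three invariant hypersurfaces will concern us:
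\begin{itemize}
\item the Segre cubic $\cS_3=\{\sigma_3=0\}$, whose partial derivatives define the polar map $\alpha:\fP^4\dashrightarrow\fP^4$;
\item the Igusa quartic $\cI_4=\alpha(\cS_3)$, the branch locus of the double cover $\cY\to\fP^4$ known as the Coble variety;
\item the Nieto quintic $\cN_5=\{\sigma_5=0\}$ of \cite{BN}.
\end{itemize}
Hunt \cite{H} relates them to the $W(E_6)$-invariant quintic fourfold $\cI_5\subset\fP^5$. He takes the double cover $\cW\to\fP^4$ branched along $\alpha(\cN_5)$, the fibre product $\cZ=\cW\times_{\fP^4}\cY$, and the quotient $\cZ'$ of $\cZ$ by the diagonal involution:
\begin{equation}\label{square}
\begin{array}{ccccc}
\cZ&&\longrightarrow&&\cY\\
&\searrow&&&\\
\downarrow&&\cZ'&&\downarrow\\
&&&\searrow&\\
\cW&&\longrightarrow&&\fP^4.
\end{array}
\end{equation}
His main theorem (\cite{H}, Introduction and \S9.4) asserts that $\cI_5$ is $\Sigma_6$-equivariantly birational to $\cZ'$.

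Our aim was a simpler proof of this theorem. We do not give one, because {\em the theorem is false as stated}. Its proof treats $\alpha$ as a birational map of $\fP^4$, but $\alpha$ has degree $2^4-10=6$. For example, $\alpha(x)=(x_i^2)$ modulo $(1,\ldots,1)$ is a local isomorphism at each of
\[(1:1:1:1:1:-5)\quad\hbox{and}\quad(1:1:1:1:-1:-3),\]
and sends them to the same point. This by itself only invalidates the proof. The following result disposes of the statement.

\begin{theorem}[Proposition \ref{eqW}, Theorem \ref{genus}, Corollary \ref{false}]\label{A}
The hypersurface $\alpha(\cN_5)$, called $\cW_{10}$ in \cite{H}, has degree $20$. A smooth projective model of $\cZ'$ has at least five independent holomorphic $4$-forms. Consequently there is no dominant rational map $\cI_5\dashrightarrow\cZ'$, equivariant or not.
\end{theorem}

The diagram becomes correct if it is formed over the source of $\alpha$ instead of the target. In that form it follows from two polynomial identities. Put $\rho=2\sigma_5-\sigma_2\sigma_3$.

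\begin{theorem}[Proposition \ref{proj}, Corollary \ref{true}]\label{B}
$\cI_5$ is $\Sigma_6$-equivariantly birational to the double cover of $\fP^4$ branched along $\cS_3\cup\cN_5$. It is $\Sigma_6$-equivariantly birational to the center of (\ref{square}) after either of the following changes:
\begin{itemize}
\item[i)] $\cY$ is replaced by its pull-back under $\alpha$, and $\cW$ by the double cover branched along the hypersurface $\sigma_5\rho=0$ of degree $10$;
\item[ii)] $\cY$ is kept, and $\cW$ is replaced by the double cover branched along $\cS_3\cup\cN_5\cup\cI_4$.
\end{itemize}
\end{theorem}

The first assertion of Theorem \ref{B} is Hunt's (\cite{H}, \S9.2); the proof here needs nothing about the singular locus of $\cI_5$ or the linear spaces on it. His second theorem, on double octics, is not affected by the error, and we recover it for a general member of the family in Corollary \ref{octic}.

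A few words on other work are in order. The degree of $\alpha$ is a case of a standard formula and is recorded by Ye (\cite{Y}, Remark 3.5). Van Geemen \cite{vG} found a different relation between $\cI_5$ and $\cY$, namely a $W(E_6)$-equivariant rational map of degree at least ten from the moduli space of marked cubic surfaces onto $\cI_5$. Writing a sextic as a square minus a cube, as in \S\ref{sEq}, goes back to Cayley and Clebsch. The local branches in \S\ref{sOff} are Arnold's caustics of types $A_2,A_3,D_4$, though we derive what we need of them. Our only substantial outside tools are the general restriction and semicontinuity theorems of Demailly and Koll\'ar \cite{DK}. We know of no earlier statement of Theorem \ref{A}. All references to Hunt are to the 1995 preprint, which we have not compared with his later book \cite{H2}.

Part I studies $\alpha$ and $\alpha(\cN_5)$, and Part II draws the consequences for $\cI_5$. For Theorem \ref{B} it is enough to read \S\ref{sIgusa} and \S\ref{sQuintic}. The ground field is $\fC$.

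\part{Hypersurfaces in $\fP^4$}

\section{The polar map of the Segre cubic}
\subsection{Degree}
We identify $V=\{\sigma_1=0\}\subset\fC^6$ with $\fC^6/\fC(1,\ldots,1)$. On $V$ we have $3\sigma_3=\sum x_i^3$, so $y=\alpha(x)$ is given by
\[y_i=x_i^2-m,\qquad m=\tfrac16\sum x_i^2=-\tfrac13\sigma_2(x).\]

\begin{lemma}\label{six} The map $\alpha:\fP^4\dashrightarrow\fP^4$ has degree $6$.\end{lemma}
\pf At a base point all $x_i^2$ are equal, so the base points are the ten points $\eps$ with three coordinates $1$ and three coordinates $-1$. The differential at $\eps$ is $v\mapsto(2\eps_iv_i)$ modulo constants, with kernel $\fC\eps$. Hence four general polar quadrics meet transversally at each base point. By the theorems of Bertini and B\'ezout they have $16-10$ further common points.\ende

\subsection{The Igusa quartic}\label{sIgusa}
For $y\in V$ complete the square:
\begin{equation}\label{Br}
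\prod_{i=1}^6(S-y_i)=B^2-r,\qquad B=S^3+pS+q,\quad r=3IS^2+JS+K.
\end{equation}
The forms $p,q,I,J,K$ have degrees $2,\ldots,6$ and freely generate $\fC[V]^{\Sigma_6}$. The quartic $48I=4\sum y_i^4-(\sum y_i^2)^2$ is the usual equation of $\cI_4$. The locus $\Lambda=\{I=J=K=0\}\subset\cI_4$ consists of 15 lines, the orbit of $(a_1,a_1,a_2,a_2,a_3,a_3)$. On them the $a_i$ are distinct except at 15 points, the orbit of $(0,0,0,0,1,1)$.

Now let $y=\alpha(x)$, $T=S+m$, $\sigma_i=\sigma_i(x)$ and $k=\sigma_3^2$. Multiplying $\prod(X-x_i)$ by $\prod(X+x_i)$ and putting $X^2=T$ gives
\[\prod(S-y_i)=A^2-T(\sigma_3T+\sigma_5)^2,\qquad A=T^3+\sigma_2T^2+\sigma_4T+\sigma_6.\]
As $A$ has no term in $S^2$, comparison with (\ref{Br}) yields
\begin{equation}\label{r}
B=A-\tfrac12k,\qquad r=T(\sigma_3T+\sigma_5)^2-kB-\tfrac14k^2.
\end{equation}
The coefficient of $S^2$ in $r$ is $3m\sigma_3^2+2\sigma_3\sigma_5$. This proves

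\begin{lemma}\label{pull} $3\,I\circ\alpha=\sigma_3\rho$.\ende\end{lemma}

\section{The image of the Nieto quintic}
\subsection{Equations}\label{sEq}
Define
\begin{align*}
\Gamma={}&(p^3-27q^2)I^3+9pqI^2J-6p^2I^2K-9qIJK+9pIK^2+qJ^3-pJ^2K,\\
W={}&16p\,\Gamma-72p^2I^4+108qI^3J+216pI^3K-48pI^2J^2\\
&+36IJ^2K-4J^4+81I^5.
\end{align*}

\begin{proposition}\label{eqW} The form $W$, of degree $20$, is a reduced equation of $\alpha(\cN_5)$.\end{proposition}
\pf For $\sigma_5=0$, equation (\ref{r}) reads $r=k(S+m)^3-kB-k^2/4$, that is,
\begin{equation}\label{param}
I=km,\qquad J=k(3m^2-p),\qquad K=k(m^3-q)-\tfrac14k^2.
\end{equation}
Since $\sigma_2,\sigma_3,\sigma_4,\sigma_6$ are arbitrary, so are $m,k,p,q$, and (\ref{param}) parametrizes a hypersurface in $V/\Sigma_6$. On it
\[pk^2+Jk-3I^2=0,\qquad k^4+4qk^3+4Kk^2-4I^3=0.\]
The resultant of these polynomials in $k$ is $I^3W$, so $W$ vanishes on (\ref{param}). (This may also be checked by substitution.)

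For $p=q=0$ the form $W$ becomes $36IJ^2K-4J^4+81I^5$, which is linear in $K$ with coprime coefficients. Being homogeneous, $W$ is therefore irreducible in $\fC[V]^{\Sigma_6}$. So its zero set is the invariant hypersurface $\alpha(\cN_5)$. It remains reduced on $V$, because $V\to V/\Sigma_6$ is branched only along the discriminant, which is irreducible of degree $30$.\ende

\begin{remark}\rm
The degree can be checked independently. On the blow up of the ten nodes, $\alpha$ is given by $2H-E$ and is ramified along a divisor of class $5H-2E$, and $(2H-E)^3(5H-2E)=40-20=20$. The value $10$ in \cite{H}, \S4.2 is obtained by intersecting with $\cI_4$. There $W=-4J^2(J^2-4pqJ+4p^2K)$, and only the factor $J^2$, which gives ten double quadrics, was counted.
\end{remark}

We need the same construction in four variables. Consider the space of $(z_1,\ldots,z_4,\delta)$ with $\sum z_i=0$. Give $z_i$ weight $2$ and $\delta$ weight $1$, and put
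\[\prod(S-z_i)=(S^2+b)^2-jS-\kappa,\qquad D=\delta^2/4,\]
\[M=\kappa+2Dj+16D^2b+20D^4,\quad N=j+4Db+4D^3,\quad N'=j-32Db-104D^3,\]
\[W_0=108DM^2-NN'^2.\]

\begin{lemma}\label{eqW0} The polynomial $W_0$, of weight $18$, is a reduced equation of the closure of the set of points
\[z_i=\xi_i^2-m,\quad\delta=\sigma_1(\xi),\qquad\hbox{where }\xi\in\fC^4,\ \sigma_3(\xi)=0,\ m=\tfrac14\textstyle\sum\xi_i^2.\]
\end{lemma}
\pf As in \S\ref{sIgusa}, at such a point $\prod(S-z_i)=(S^2+2DS+h)^2-4D(S+m)^3$, with $D,m,h$ arbitrary. Put $l=m-D$. Comparing coefficients gives
\[h=b+6Dl+4D^2,\qquad j=4D(3m^2-h),\qquad \kappa=4Dm^3+b^2-h^2.\]
Hence $N=12Dl^2$ and $3M=lN'$. So these points fill a dense subset of a hypersurface in the space of the invariants $b,j,\kappa,D$ of $\Sigma_4\times\{\pm1\}$, and $W_0$ vanishes on it. Using $M$ as a coordinate in place of $\kappa$, we see that $W_0$ is irreducible there, since $D$ does not divide $NN'$ and $N/D$ is not a square. The branch divisors $D=0$ and the discriminant have weights $2$ and $24$, so we conclude as before.\ende

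\subsection{Singularity exponents}
For a holomorphic function $F$ let $c_y(F)$ be the supremum of the $\lambda\geq 0$ such that $|F|^{-2\lambda}$ is integrable near $y$. It is lower semicontinuous in $y$ and is at least $1/{\rm mult}_yF$ (\cite{DK}, 1.4). We use two theorems.
\begin{itemize}
\item[E1] $c_y(F)\geq c_y(F|_Y)$ for every submanifold $Y$ through $y$ (\cite{DK}, 2.2).
\item[E2] If $F_\nu\to F$ uniformly near a compact set $Q$ and $\lambda<\min_{y\in Q}c_y(F)$, then $|F_\nu|^{-2\lambda}\to|F|^{-2\lambda}$ in $L^1$ near $Q$ (\cite{DK}, 0.2(3)).
\end{itemize}
Suppose the coordinates $z$ are given non-negative integer weights, and $F$ has initial form $F_0$ of weight $d$. Then $F_\eta(z)=\eta^{-d}F(\eta\cdot z)$ tends to $F_0$ as $\eta\to0$, so E2 gives
\begin{itemize}
\item[E3] $c_0(F)\geq c_0(F_0)$.
\end{itemize}
The curve singularities $A_n$ and $D_n$ have exponents $\frac12+\frac1{n+1}$ and $\frac12+\frac1{2n-2}$. Applying E1 to a general plane through $y$ therefore gives
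\begin{itemize}
\item[E4] If the polynomial $F$ is reduced and has at $y$ multiplicity at most $2$, or multiplicity $3$ with tangent cone other than a triple hyperplane, then $c_y(F)>\frac12$.
\end{itemize}

\begin{lemma}\label{shell} Suppose the weights are positive with sum $w$, and let $G$ have weighted order at least $e$ at $0$. If $\lambda<c_z(F_0)$ for all $z\neq0$ and $\lambda d<w+e$, then $|G|^2|F|^{-2\lambda}$ is integrable near $0$. In particular $c_0(F)>\frac12$ if $c_z(F_0)>\frac12$ for all $z\ne0$ and $d<2w$.
\end{lemma}
\pf Let $Q$ be the compact shell $\frac12\leq\max|z_i|^{1/w_i}\leq1$. By E2 the integrals $\int_Q|F_\eta|^{-2\lambda}$ are bounded for small $\eta$. So the integral of $|G|^2|F|^{-2\lambda}$ over $\eta\cdot Q$ is $O(\eta^{2(w+e-\lambda d)})$. Sum over $\eta=2^{-\nu}$. For the last statement note that $c_z(F_0)$ is invariant under scaling and attains its minimum on $Q$.\ende

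Let $\Gamma_0(u)=(u_1+u_2+u_3)^3-27u_1u_2u_3$. This irreducible cubic is parametrized by $u_i=\ell_i^3$ with $\ell_1+\ell_2+\ell_3=0$. The sextic $\Gamma_0(\delta_1^2,\delta_2^2,\delta_3^2)$ is the astroid.

\begin{lemma}\label{astroid} $c_0\big(\Gamma_0(\delta_1^2,\delta_2^2,\delta_3^2)\big)\geq\frac12$.\end{lemma}
\pf The only singular point of the cubic is the node $(1:1:1)$. At the point where the cubic meets $u_i=0$ we have $\partial\Gamma_0/\partial u_i\neq0$. So the sextic has multiplicity at most $2$ away from the origin, and Lemma \ref{shell} applies with $d=6$, $w=3$ and any $\lambda<\frac12$.\ende

\subsection{Away from the 15 lines}\label{sOff}
\begin{proposition}\label{off} The exponent of $W$ exceeds $\frac12$ at every point outside $\Lambda$. The exponent of $W_0$ exceeds $\frac12$ at every point with $\delta\neq0$.\end{proposition}
\pf By homogeneity we may restrict $W_0$ to $\delta=1$. The two cases can then be treated together. Let $(n,e)$ be $(6,0)$ or $(4,1)$, and consider the squaring map
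\[\beta:\{x\in\fC^n\mid\sigma_1(x)=e\}\longrightarrow\fC^n/\fC(1,\ldots,1).\]
Our polynomial, call it $F$, is the reduced equation of the closure of $\beta(\{\sigma_{n-1}=0\})$. For $n=6$ we identify $x$ with $-x$, so that a general fibre of $\beta$ has six points by Lemma \ref{six}. For $n=4$ it has at most five, since the three quadrics $x_i^2-x_4^2=(y_i-y_4)\sigma_1(x)^2$ in $\fP^3$ have three common points on $\sigma_1=0$.

Fix a zero $y$ of $F$, outside the cone over $\Lambda$ if $n=6$. Suppose that $(x_i^\nu)^2=y_i^\nu+m^\nu$ with $\sigma_1(x^\nu)=e$, $\sigma_{n-1}(x^\nu)=0$ and $y^\nu\to y$. After passing to a subsequence there are two possibilities. Either $x^\nu$ converges to a point $x$, or $m^\nu\to\infty$ and $x_i^\nu=\eps_i\sqrt{m^\nu}+o(1)$ with signs $\eps_i$. The latter forces $\sum\eps_i=0$ and $n=6$. We call $x$, respectively $\pm\eps$, a {\em source} of $y$.

A source $x$ has $\sigma_{n-3}(x)\neq0$. For $n=4$ this is clear, and for $n=6$ equation (\ref{r}) would otherwise give $r=0$. As also $\sigma_{n-1}(x)=0$, the number of vanishing coordinates of $x$ is $0$, $2$ or $3$.

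To each source we now attach a hypersurface germ at $y$, its {\em branch}, which contains the $y^\nu$ for large $\nu$. We also find its {\em degree}, the number of preimages close to the source of a general point near $y$. Square roots are those determined by the source, and $O(k)$ denotes terms of order at least $k$.

\medskip\noindent a) {\em No coordinate of $x$ vanishes.} Put $\phi(m,y)=\sum\sqrt{y_i+m}-e$. The fibres of $\beta$ are given by $\phi=0$, and $\sigma_{n-1}=0$ means $\phi_m=0$. At the source, Newton's formula gives
\[-4\phi_{mm}=\sum x_i^{-3}=3\sigma_{n-3}/\sigma_n\neq0.\]
So the degree is $2$. Solving $\phi_m=0$ for $m$ and substituting in $\phi$ gives a smooth branch with conormal $\sum dy_i/x_i$.

\medskip\noindent b) {\em The source is $\eps$.} Put $\tau=1/m$ and replace $\phi$ by
\[\psi=\tau^{-1}\sum\eps_i\sqrt{1+\tau y_i}=\tfrac12\sum\eps_iy_i-\tfrac\tau8\sum\eps_iy_i^2+\tfrac{\tau^2}{16}\sum\eps_iy_i^3+\cdots.\]
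For $\tau\ne0$ the equations $\phi=\phi_m=0$ are equivalent to $\psi=\psi_\tau=0$. Hence the first two coefficients of $\psi$ vanish at $y$. The third does not, for otherwise the two triples of the $y_i$ would coincide and $y$ would lie on $\Lambda$. As in a), the degree is $2$ and the branch is smooth, with conormal $\sum\eps_i\,dy_i$.

\medskip\noindent c) {\em Exactly $x_1,x_2$ vanish.} Normalize nearby points by $y_1=-y_2=\delta$, so that $m=\frac12(x_1^2+x_2^2)$. Then
\[x_1+x_2=g(m,y):=e-\sum_{i>2}\sqrt{y_i+m},\]
and at the source $m=g=0$ and $-2g_m=\sigma_{n-3}/\sigma_{n-2}\neq0$. The fibres of $\beta$ are given by $4\delta^2=g^2(4m-g^2)$, so the degree is $3$. The condition $\sigma_{n-1}=0$ reads $g+(2m-g^2)g_m=0$. With $\gamma=g(0,y)$ it gives $m=-\gamma/(3g_m)+O(2)$ and $g=\frac23\gamma+O(2)$. So the branch has an equation
\[\delta^2-L^3+O(4),\]
where the linear form $L$ is a non-zero multiple of $\sum_{i>2}x_i^{-1}\,d\big(y_i-\frac12(y_1+y_2)\big)$.

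\medskip\noindent d) {\em Exactly $x_1,x_2,x_3$ vanish.} Let $f_1,f_2,f_3$ be the elementary symmetric functions of these three variables. Normalize nearby points by $y_1+y_2+y_3=0$, so that $m=\frac13(x_1^2+x_2^2+x_3^2)$. Consider the three-dimensional slice on which $(y_4,\ldots,y_n)$ moves along a general line, with parameter $s=e-\sum_{i>3}\sqrt{y_i}$. Its inverse image has coordinates $x_1,x_2,x_3$, in which $\beta$ is
\[y_i=x_i^2-m\quad(i\leq3),\qquad s=f_1+O(2),\]
and $\sigma_{n-1}$ is a unit times $f_2+O(3)$.

Give $x_i,y_i,s$ the weights $1,2,1$. Under rescaling $\beta$ tends to the map $\beta_0$ with $s=f_1$, which is finite of degree $2\cdot2\cdot1=4$. So the degree of the source is $4$. As equation of the branch we take the norm of $\sigma_{n-1}$, its product over the four preimages. On the slice its initial form is, up to a constant, the norm of $f_2$ under $\beta_0$, which has weight $8$ and vanishes exactly on $\beta_0(\{f_2=0\})$.

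Put $X_i=y_i+s^2/3$ for $i\le3$ and
\[\Theta=\sigma_2(X)^2-4\sigma_1(X)\sigma_3(X).\]
If $f_2=0$ then $X_i=x_i^2$ on the image under $\beta_0$, and for $X_i=x_i^2$ we have $\Theta=\prod(x_1x_2\pm x_1x_3\pm x_2x_3)$. It follows that $\beta_0(\{f_2=0\})=\{\Theta=0\}$. In the variables $X_i$, $\Theta$ is the three-cuspidal plane quartic. As $s$ does not divide it, $\Theta$ is reduced, of weight $8$. Hence the initial form is a multiple of $\Theta$.

We claim that $c_0(s\Theta)>\frac12$. Where $s\neq0$ the multiplicity is at most $2$. At a point $s=\Theta=0$ other than the origin we have $\sigma_2(X)=0\neq\sigma_3(X)$, and the tangent cone of $s\Theta=s(\sigma_2^2-4s^2\sigma_3)$ consists of three distinct planes. The claim follows from E4 and Lemma \ref{shell}, with $d=9$, $w=5$.

\medskip
The degrees of the sources add up to at most $6$, and to at most $5$ if $n=4$. Near $y$ the zeros of $F$ lie on the branches, so $F$, being reduced, divides the product of their equations. Note that the conormal of a smooth branch has no zero entry. There are four cases.
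\begin{itemize}
\item {\em All branches are smooth.} There are at most three, and three only if $n=6$. In that case distinct sources are not proportional, since $y\ne0$, so their conormals differ. Apply E4.
\item {\em One branch of type c) and at most one smooth branch.} Their tangent hyperplanes differ. Apply E4.
\item {\em One branch of type d) and at most one smooth branch.} On the slice the smooth branch has initial form $s$, so the initial form of $F$ divides $s\Theta$. Apply E1 and E3.
\item {\em Two sources $x,x'$ of type c).} Then $n=6$. No proper subsum of the four non-zero coordinates of $x$ vanishes, for otherwise they would cancel in pairs and $\sigma_3(x)$ would be $0$. If $x$ and $x'$ had a zero in the same place, we would get $x_i'^2=x_i^2$ for all $i$, hence $x'=\pm x$. So we may assume $x_1=x_2=x_3'=x_4'=0$. Then $y_3=y_4$ forces $x_3=x_4$, and likewise $x_1'=x_2'$. Restrict to the points
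\[y+(\delta,-\delta,\delta',-\delta',0,0)+sv,\]
where $v$ is general subject to $v_1=v_2$, $v_3=v_4$. Both linear forms $L$ become non-zero multiples of $s$. For the weights $3,3,2$ of $\delta,\delta',s$, the product of the two equations has initial form $(\delta^2-as^3)(\delta'^2-a's^3)$ with $aa'\neq0$. This is reduced and has multiplicity at most $2$ away from the origin. Apply E4, Lemma \ref{shell} with $d=12$, $w=8$, and E1.\ende
\end{itemize}

\subsection{Along the 15 lines}
\begin{proposition}\label{lines} If $y\in\Lambda$ is not one of the 15 points, then $c_y(W)\geq\frac12$.\end{proposition}
\pf Use coordinates $(a_1\pm\delta_1,a_2\pm\delta_2,a_3\pm\delta_3)$ on $V$, with $\sum a_i=0$ and the $a_i$ distinct. Give $a_i$ weight $0$ and $\delta_i$ weight $1$. By (\ref{Br}), up to terms of higher weight,
\[B=\prod(S-a_i),\qquad r(a_i)=B'(a_i)^2\delta_i^2.\]
So $I,J,K$ have weight $2$, and the part of $W$ of weight $6$ comes from $16p\,\Gamma$.

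For fixed $a$ regard $\Gamma$ as a cubic form in $r$. It is non-zero because $(p,q)\neq(0,0)$. It vanishes at $r=(S+m)^3-B$ for all $m$, as one sees from the coefficient of $k^3$ on substituting (\ref{param}) in $W$. For this $r$ we have $r(a_i)=(a_i+m)^3$. Put $u_1=(a_2-a_3)^3r(a_1)$, and define $u_2,u_3$ cyclically. Since the cyclic sum of $(a_2-a_3)(a_1+m)$ is zero, $\Gamma$ vanishes at infinitely many points of the irreducible cubic $\Gamma_0(u)=0$. Therefore $\Gamma$ is $\Gamma_0(u)$ times a nowhere vanishing function of $a$.

After multiplying the $\delta_i$ by units, the initial form of $W$ is thus a unit times $p(a)\,\Gamma_0(\delta_1^2,\delta_2^2,\delta_3^2)$. The zeros of $p(a)=a_1a_2+a_1a_3+a_2a_3$ are simple for $a\neq0$. Now use Fubini's theorem, Lemma \ref{astroid} and E3.\ende

\subsection{At the 15 points}
At the point $(0,0,0,0,1,1)$ of $\fP^4$ we use the affine chart $(z_1,\ldots,z_4,1+\delta,1-\delta)$, $\sum z_i=0$. As in \S\ref{sEq} the $z_i$ have weight $2$ and $\delta$ has weight $1$, so $w=7$.

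\begin{lemma}\label{init} In this chart the initial form of $W$ is a non-zero constant times $W_0$.\end{lemma}
\pf For $\xi\in(\fC^*)^4$ and small $\eta$ put
\[x=\big(\eta\xi_1,\ldots,\eta\xi_4,\,-1-\tfrac\eta2\sigma_1(\xi),\,1-\tfrac\eta2\sigma_1(\xi)\big)\in V.\]
The condition $x\in\cN_5$ has the form $\sum1/\xi_i+O(\eta^2)=0$. By the implicit function theorem, every solution for $\eta=0$ extends to small $\eta$. The point $\alpha(x)$ has coordinates
\[z_i=\eta^2\big(\xi_i^2-\tfrac14\textstyle\sum\xi_j^2\big)+O(\eta^4),\qquad\delta=\eta\,\sigma_1(\xi)+O(\eta^3).\]
Letting $\eta\to0$ and using Lemma \ref{eqW0}, we see that $W_0$ divides the initial form.

It remains to find a term of weight $18$ in $W$. On the line $z=0$, $W$ is even in $\delta$, has degree at most $20$, and is divisible by $\delta^{18}$. So it equals $\delta^{18}(w_1+w_2\delta^2)$. Here $w_2=W(0,0,0,0,1,-1)$. At that point $p=-\frac12$, $I=\frac1{12}$ and $q=J=K=0$, so $w_2=I^3(9I-4p^2)^2\neq0$. The point $(1,1,1,1,-2-\sqrt3,-2+\sqrt3)$ lies on $\cN_5$ and maps to $z=0$, $\delta^2=\frac43$. Hence $w_1=-\frac43w_2\neq0$.\ende

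\begin{lemma}\label{model} The exponent of $W_0$ is at least $\frac12$ away from the origin.\end{lemma}
\pf By Proposition \ref{off} we may assume $\delta=0$. There $W_0=-j^3$, so we may also assume $j=0$. If $\kappa\neq0$, then in the $\delta$-direction $W_0=27\kappa^2\delta^2+\cdots$, and the multiplicity is at most $2$.

If $\kappa=0$ we have, up to order, $z=(a,a,-a,-a)$ with $a\neq0$. Use coordinates $z=(a\pm\delta_1,-a\pm\delta_2)$, now giving $a$ weight $0$ and $\delta_1,\delta_2,\delta$ weight $1$. Up to terms of higher weight, $b=-a^2$, $\kappa+aj=4a^2\delta_1^2$ and $\kappa-aj=4a^2\delta_2^2$. The initial form of $W_0$ is therefore that of
\[108D\kappa^2-(j-4a^2D)(j+32a^2D)^2=-\frac1{8a^3}\,\Gamma_0(aj+\kappa,\ aj-\kappa,\ -32a^3D).\]
Up to units this is the astroid again, and Lemma \ref{astroid} and E3 apply.\ende

Let $U$ be the span of the $\Sigma_6$-orbit of the cubic $(y_1-y_2)(y_3-y_4)(y_5-y_6)$. It is the Specht module of the partition $(3,3)$ and has dimension $5$.

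\begin{proposition}\label{points} For $C\in U$ and $0<\lambda<\frac12$, the function $|C|^2|W|^{-2\lambda}$ is locally integrable in every affine chart of $\fP^4$.\end{proposition}
\pf By Propositions \ref{off} and \ref{lines} and by symmetry, only the point $(0,0,0,0,1,1)$ remains. Every division of $\{1,\ldots,6\}$ into three pairs has a pair inside $\{1,2,3,4\}$. So $C$ has weighted order at least $2$ there. By Lemmas \ref{init} and \ref{model} we may apply Lemma \ref{shell}, since $18\lambda<7+2$.\ende

\part{The invariant quintic}

\section{The quintic as a double cover}\label{sQuintic}
\subsection{Equation}
In coordinates adapted to $A_5\times A_1\subset E_6$, the weights of the 27-dimensional representation are $x_i\pm t$ and $-x_i-x_j$ $(i<j)$, where $x\in V$. The group $\Sigma_6=W(A_5)$ permutes the $x_i$ and fixes $t$. The degrees of $W(E_6)$ are $2,5,6,8,9,12$, so any non-zero invariant of degree $5$ defines $\cI_5$. Put $s_k=\sum x_i^k$. On $V$ we have $s_2=-2\sigma_2$, $s_3=3\sigma_3$ and $s_5=5\sigma_5-5\sigma_2\sigma_3$. The sum of the fifth powers of the weights is then
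\[(2s_5+20s_3t^2)+(10s_5-10s_2s_3)=60(\sigma_5+t^2\sigma_3).\]
So
\begin{equation}\label{quintic}
\cI_5=\{\sigma_5(x)+t^2\sigma_3(x)=0\}.
\end{equation}
This is equivalent to the formula of Naruki reported in \cite{H}, \S7.1, because $\prod(x_i+t)-\prod(x_i-t)=2t(\sigma_5+t^2\sigma_3)$. The point $P$ given by $x=0$ is a triple point.

\subsection{The corrected diagram}
For an invariant form $F$ of even degree, write $\langle F\rangle$ for the double cover $u^2=F$ of $\fP^4$, with $\Sigma_6$ fixing $u$. Thus $\cY=\langle I\rangle$. The forms $\sigma_3,\sigma_5,\rho,I$ are distinct irreducible elements of $\fC[V]^{\Sigma_6}$, none of them the discriminant. Hence on $V$ they are reduced and pairwise coprime.

\begin{proposition}\label{proj} $\cI_5$ is $\Sigma_6$-equivariantly birational to $\langle\sigma_3\sigma_5\rangle$, compatibly with the projection from $P$.\end{proposition}
\pf Put $u=\sqrt{-1}\,t\sigma_3$ in (\ref{quintic}).\ende

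\begin{corollary}\label{true} $\cI_5$ is $\Sigma_6$-equivariantly birational to the center of (\ref{square}) if the pair $(\cY,\cW)$ is replaced by
\[\hbox{i)}\quad\big(\langle I\circ\alpha\rangle,\langle\sigma_5\rho\rangle\big)\qquad\hbox{or}\qquad\hbox{ii)}\quad\big(\cY,\langle\sigma_3\sigma_5I\rangle\big).\]
\end{corollary}
\pf The diagonal quotient of $\{u^2=F,\ v^2=G\}$ is $\langle FG\rangle$, with coordinate $uv$. In case i), $3FG=\sigma_3\sigma_5\rho^2$ by Lemma \ref{pull}. In case ii), $FG=\sigma_3\sigma_5I^2$. Divide $uv$ by $\rho/\sqrt3$, respectively by $I$.\ende

Case ii) is formal, since any two double covers of $\fP^4$ fit into such a square. Case i) retains the polar map, and with it the duality between $\cS_3$ and $\cI_4$ on which Hunt's argument is based.

\subsection{Double octics}
\begin{corollary}\label{octic} A general hyperplane section of $\cI_5$ through $P$ is birational, by projection, to a double cover of $\fP^3$ branched along a cubic and a quintic which meet in 15 lines. This cover has trivial canonical class and canonical singularities.\end{corollary}
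\pf Restrict Proposition \ref{proj} to a general hyperplane of $\fP^4$. The equations $\sigma_3=\sigma_5=0$ say that $\prod(X-x_i)$ is even, so they define the 15 planes on which the $x_i$ cancel in pairs.

Apart from the ten nodes of $\cS_3$, the quintic $\cN_5$ is singular only where at least three coordinates vanish. Where exactly three vanish, it has multiplicity $2$ and $\sigma_3\neq0$. So the octic $\sigma_3\sigma_5$ has multiplicity at most $2$ outside a finite set, which a general hyperplane avoids. The double cover then has only compound $A_n$ singularities, and these are canonical. Its canonical class is trivial by the Hurwitz formula.\ende

\section{The variety $\cZ'$}
We return to the diagram (\ref{square}) as Hunt defines it. By Proposition \ref{eqW} we have $\cW=\langle W\rangle$, so $\cZ'$ is the irreducible variety $u^2=IW$.

\begin{theorem}\label{genus} Let $\Omega$ generate $H^0(\fP^4,K_{\fP^4}(5))$. For every $C\in U$ the rational $4$-form
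\[\omega_C=\frac{C\,I\,\Omega}{u}\]
is holomorphic on every smooth projective model of $\cZ'$.\end{theorem}
\pf The form is well defined, as its degree is $3+4+5-12=0$. A rational form of top degree on a smooth projective variety is holomorphic if it is square integrable. So it suffices to show that $|C|^2|I|/|W|$ is locally integrable on $\fP^4$.

Let $C\ne0$ and take a log resolution $\mu$ of the divisor $CIW=0$. For a prime divisor $E$ on it, let $v_E$ be the order of vanishing along $E$, and put $a_E=1+v_E({\rm Jac}\,\mu)$. By the change of variables formula, we must show that
\[a_E+v_E(C)+\tfrac12v_E(I)>\tfrac12v_E(W)\qquad\hbox{for all }E.\]
If $\mu(E)\not\subset\Lambda$, then $a_E>\frac12v_E(W)$ by Proposition \ref{off}. If $\mu(E)\subset\Lambda$, then $v_E(I)>0$, while Proposition \ref{points} gives $a_E+v_E(C)\geq\frac12v_E(W)$ on letting $\lambda\to\frac12$.\ende

\begin{corollary}\label{false} There is no dominant rational map $\cI_5\dashrightarrow\cZ'$. In particular the two varieties are not birational.\end{corollary}
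\pf Such a map would pull a non-zero $\omega_C$ back to a non-zero holomorphic $4$-form on a resolution of $\cI_5$. This would give a non-zero section of the dualizing sheaf of $\cI_5$, which is $\mathcal{O}_{\cI_5}(-1)$.\ende

The corollary concerns the branch locus $\alpha(\cN_5)$ chosen in \cite{H}. We make no claim about other hypersurfaces, such as the Hessian of $\cI_4$, or about other extensions of the duality map to $\fP^4$. In particular we leave open the following.

\begin{problem}\rm Does the duality map $\cS_3\dashrightarrow\cI_4$ extend to a $\Sigma_6$-equivariant birational map of $\fP^4$?\end{problem}

\begin{thebibliography}{DK}
\bibitem[BN]{BN} W. Barth and I. Nieto, {\em Abelian surfaces of type $(1,3)$ and quartic surfaces with 16 skew lines}, J. Algebraic Geom. {\bf 3} (1994), 173--222.
\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, {\em Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001), 525--556; arXiv:math/9910118.
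\bibitem[vG]{vG} B. van Geemen, {\em A linear system on Naruki's moduli space of marked cubic surfaces}, arXiv:math/0101161.
\bibitem[H]{H} B. Hunt, {\em A gem of the modular universe}, arXiv:alg-geom/9503018 (1995).
\bibitem[H2]{H2} B. Hunt, {\em The geometry of some special arithmetic quotients}, Lecture Notes in Math. {\bf 1637}, Springer, 1996.
\bibitem[Y]{Y} Y.-G. Ye, {\em Lines, cubic forms and the codegree of Legendrian varieties}, arXiv:2612.13561 (2026).
\end{thebibliography}
\end{document}
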